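\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\def\ep{\varepsilon}
\def\cL{{\cal L}}
\def\cM{{\cal M}}
\def\cB{{\cal B}}
\def\cQ{{\cal Q}}
\def\bb{{\bf b}}
\def\gb{{\mathfrak b}}
\def\one{{\bf 1}}
\def\tn{|\!|\!|}

\begin{document}

\title{\large\bf Necessary and sufficient conditions\\ in the Zaremba--Hopf--Oleinik Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small For non-divergence elliptic and parabolic operators with measurable coefficients, we derive the Hopf--Oleinik lemma and the boundary gradient estimate from a weighted Dini condition on the normal component of the drift. This condition covers the Lorentz spaces $L_{n,1}$ and $L_{n+2,1}$, respectively. For elliptic operators with drift $O(1/x_n)$ we obtain necessary and sufficient tests of Wiener type.}

\section{Introduction}

The normal derivative lemma was found by Zaremba \cite{Z} for harmonic functions. It was extended to general elliptic operators by Hopf \cite{Ho} and Oleinik \cite{O}, and to parabolic ones by Nirenberg \cite{Ni}; the history is told in \cite{AN22}. At a boundary point $0$ with inner normal $e_n$ it asserts that
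$$\cL u\ge0,\quad u>u(0)=0\ \ \mbox{in }\Omega\quad\Longrightarrow\quad
\liminf_{\rho\to+0}\frac{u(\rho e_n)}{\rho}>0.\eqno({\bf ZHO})$$
Its companion, the boundary gradient estimate, bounds the same quotient from above for subsolutions.

We study both properties for the operators
$$\cL=-a_{ij}(x)D_iD_j+b_i(x)D_i,\qquad \cM=\partial_t-a_{ij}(x;t)D_iD_j+b_i(x;t)D_i.$$
The coefficients are measurable, $a_{ij}=a_{ji}$, and
\begin{equation}\label{ell}
\nu|\xi|^2\le a_{ij}\xi_i\xi_j\le\nu^{-1}|\xi|^2,\qquad\xi\in{\mathbb R}^n,\quad n\ge2.
\end{equation}

To our knowledge, the weakest assumptions on the drift $\bb=(b_i)$ so far are those of Nazarov \cite{N12}, who improved results of \cite{LU88} and \cite{S10}. For an elliptic operator near a flat boundary they are
\begin{equation}\label{old}
\bb=\bb^{(1)}+\bb^{(2)},\quad |\bb^{(1)}|\in L_n,\quad \|b^{(1)}_n\|_{n,B_r^+}\le C\omega(r),\quad |\bb^{(2)}|\le C\frac{\omega(x_n)}{x_n},
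\end{equation}
where $\omega$ is a Dini modulus of continuity. Examples show that the Dini condition on $\omega$ is needed. However, (\ref{old}) does not decide whether ({\bf ZHO}) holds for a given operator.

Our first results, Theorems 2.4 and 4.3, enlarge the class (\ref{old}) and its parabolic analog. The tangential drift may be of size $K/x_n$ with any $K$. The Dini condition is imposed on one sign of $b_n$ only, in a weighted mean. For ({\bf ZHO}), the drift and the domain are arbitrary in a thin layer near the boundary. In particular, in the elliptic case $|\bb|\in L_{n,1}$ suffices, and no larger rearrangement invariant space does.

Our main result, Theorem 3.4, is an exact test. Let $|\bb|\le K/x_n$ and $b_n\ge0$, and let $\Omega$ lie above a nonnegative Lipschitz function $\phi$ with $\phi(0)=0$. Then a solution vanishing on the boundary grows linearly at the origin if and only if a certain series converges. The series is linear in $b_n$, and it is built from the Green operator of $\cL-b_nD_n$. For $\cL=-\Delta+b_nD_n$ the test becomes
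\begin{equation}\label{lap}
({\bf ZHO})\quad\Longleftrightarrow\quad
\int_\Omega\frac{x_nb_n(x)}{|x|^n}\,dx+\int_{|x'|<R}\frac{\phi(x')}{|x'|^n}\,dx'<\infty.
\end{equation}
Theorem 3.5 is the corresponding test for the gradient estimate. We have no exact test for parabolic operators, nor for drifts which are not $O(1/x_n)$.

Section 2 contains the explicit conditions for elliptic operators, Section 3 the exact tests, and Section 4 the parabolic results. Earlier work is discussed after the theorems.\medskip

We use the following notation. Points of ${\mathbb R}^n$ are $x=(x',x_n)$, and $H=\{x_n>0\}$. Further, $B_r(x)$ is an open ball, $B_r^+(x)=B_r(x)\cap H$, and the center $0$ is omitted. We put
$$\cB_r=\{|x'|<r,\ 0<x_n<r\},\qquad r_k=2^{-k}R.$$
Next, $f_\pm=\max\{\pm f,0\}$, $\one_E$ is the indicator of $E$, $\|\cdot\|_{p,E}$ is the norm in $L_p(E)$, and $L_{p,s}$ is the Lorentz space.

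A number $K\ge1$ is fixed throughout. Unless stated otherwise, the positive constants $c,C,N,\ep_i$ depend only on $n,\nu,K$ (and on $\ell$ in Section 4). We write $A\asymp B$ if $cA\le B\le CA$.

\section{Elliptic case}

In Sections 2 and 3, sub- and supersolutions belong to $W^2_{n,loc}$. We need Krylov's form of the Aleksandrov estimate (\cite[Corollary 3.1]{Kr21}; see also \cite[Sec.~2]{Kr20}).\medskip

{\bf Proposition 2.1}. {\it There is $p=p(n,\nu,K)\in\,]n/2,n[$ with the following property. If $\|\bb\|_{n,B_1}\le K$, $v\in W^2_{n,loc}(B_1)\cap{\cal C}(\overline B_1)$ and $v\le0$ on $\partial B_1$, then $v\le N\|(\cL v)_+\|_{p,B_1}$.}\medskip

We fix this $p$ and set $\langle f\rangle_B=\big(|B|^{-1}\int_B|f|^p\big)^{1/p}$. The next lemma allows us to use barriers which are supersolutions only in the mean.\medskip

{\bf Lemma 2.2}. {\it Let $B=B_\rho(x^0)$ and $\|\bb\|_{n,B}\le K$. Let $z\in W^2_n(B)$ attain its minimum at $x^0$. If $\cL z\ge\lambda-F$ in $B$, where $\lambda>0$ is a constant and $F\ge0$, then $\lambda\le N\langle F\rangle_B$.}\medskip

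{\bf Proof}. We may assume $B=B_1$ and $z(0)=0$. For $\Lambda>0$ put $\kappa=\lambda/(2n\nu^{-1}+2\Lambda)$ and $v=\kappa(1-|x|^2)-z$. Then $v\le0$ on $\partial B$ and $\cL v\le F+2\kappa(|\bb|-\Lambda)_+$. Proposition 2.1 gives
$$\kappa=v(0)\le N\|F\|_{p,B}+2N\kappa K^{n/p}\Lambda^{1-n/p}.$$
Since $p<n$, the last term is at most $\kappa/2$ for a suitable $\Lambda=\Lambda(n,\nu,K)$.\hfill$\square$\medskip

Let $\cL$ be given in an open set $\Omega$. For $x\in H$ put $B^*(x)=B_{x_n/2}(x)$. We call $x$ {\it good} if $B^*(x)\subset\Omega$ and $\|\bb\|_{n,B^*(x)}\le K$. Define
$$\beta_\pm(x)=\min\{1,\,x_n\langle(b_n)_\pm\rangle_{B^*(x)}\}\ \mbox{ at good points},\qquad\beta_\pm(x)=1\ \mbox{ elsewhere},$$
\begin{equation}\label{sigma}
\beta^*_\pm(r,s)=\sup_{|x'|\le r}\beta_\pm(x',s),\qquad
\sigma_\pm(r)=\frac1r\int_0^r\beta^*_\pm(r,s)\,ds.
\end{equation}
The functions $\beta^*_\pm$ are lower semicontinuous in $s$, and $r\sigma_\pm(r)$ is nondecreasing. We treat two cases together.

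{\it Case} {\bf 1}: $\beta_-\le\ep_0$ in $\overline\cB_R\cap H$; $\cL u\le0$ in $\Omega$; $u$ is continuous in $\overline\cB_R$, and $u\le0$ on its bottom. Here we write $\sigma=\sigma_-$ and $v_\alpha=u-\alpha x_n$.

{\it Case} {\bf 2}: $u\ge0$ and $\cL u\ge0$ in $\Omega$, and $u$ is extended by zero outside $\Omega$. Here we write $\sigma=\sigma_+$ and $v_\alpha=\alpha x_n-u$.\medskip

{\bf Lemma 2.3}. {\it There are $\ep_0<1/2$ and $N\ge1$ such that in both cases the following holds. If $\alpha\ge0$, $\delta>0$, $r\le R$ and $v_\alpha\le\delta r$ in $\cB_r$, then}
$$v_\alpha\le N\delta\sqrt{rx_n}+N\alpha r\sigma(r)\qquad\mbox{in}\quad\cB_{r/2}.$$

{\bf Proof}. By scaling, let $r=1$. Put $\beta(s)=\beta^*_-(1,s)$ in Case {\bf 1} and $\beta(s)=\beta^*_+(1,s)$ in Case {\bf 2}, so that $\sigma:=\sigma(1)=\int_0^1\beta$. Fix a smooth function $\chi(x')$ with values in $[0,1]$, equal to $0$ for $|x'|\le\frac12$ and to $1$ for $|x'|\ge\frac34$. Consider the barrier
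$$\Psi=\delta\chi(x')+N_1\delta\sqrt{x_n}+\alpha g(x_n),$$
where $N_1\ge2$ will be chosen later, $N_1\ep_0\le\frac12$, and
$$\begin{array}{lll}
\displaystyle g(s)=\int_0^s(\psi(\tau)-1)\,d\tau,&\displaystyle\psi(\tau)=\exp\Big(N_1\int_\tau^1\frac{\beta(t)}t\,dt\Big)&\mbox{in Case {\bf 1}};\\[3mm]
\displaystyle g(s)=2N_1\sigma+N_1\int_0^1\min\{s,t\}\frac{\beta(t)}t\,dt,&\psi\equiv1&\mbox{in Case {\bf 2}}.
\end{array}$$
In both cases $g'\ge0$, $-g''(s)=N_1\beta(s)\psi(s)/s$ and $0\le g\le3N_1\sigma$. In Case {\bf 1} the last bound follows from
$$g(1)=-\int_0^1sg''\,ds=N_1\int_0^1\beta(1+g')\,ds\le N_1\sigma+\tfrac12g(1).$$
Thus it suffices to prove $v_\alpha\le\Psi$ in $\cB_1$.

Suppose this is false. The function $v_\alpha-\Psi$ is upper semicontinuous. It is nonpositive for $|x'|\ge\frac34$, for $x_n\ge\frac14$, and in the limit $x_n\to0$. So it has a positive maximum at a point $x^0$ with $|x^{0\prime}|\le\frac34$ and $0<s:=x^0_n\le\frac14$. Put $B=B_{s/8}(x^0)$ and $J=\,]\frac34s,\frac54s[$. Then $\overline B\subset B^*(x^{0\prime},t)$ for all $t\in J$.

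In Case {\bf 2} we have $\Psi(x^0)<v_\alpha(x^0)\le\alpha s$, whence
\begin{equation}\label{touch}
N_1\delta\sqrt s+2N_1\alpha\sigma<\alpha s.
\end{equation}
In particular $\sigma<s/4$, and so $\beta(t)<\frac12$ for some $t\in J$. In Case {\bf 1} such $t$ exists by assumption. Hence $\overline B\subset\Omega$ and $\|\bb\|_{n,B}\le K$.

Let $m=s\langle(b_n)_-\rangle_B$ in Case {\bf 1} and $m=s\langle(b_n)_+\rangle_B$ in Case {\bf 2}. Then $\min\{1,cm\}\le\beta$ on $J$. As $\beta<\frac12$ somewhere on $J$, we obtain $cm\le\beta$ on the whole of $J$.

The function $z=\Psi-v_\alpha$ attains its minimum over $B$ at $x^0$, and
$$\cL z\ge-a_{ij}D_iD_j\Psi-C\delta|\bb|+b_n(D_n\Psi\pm\alpha),$$
with the upper sign in Case {\bf 1}. In that case $m\le C\ep_0$, $\psi(x_n)\asymp\psi(s)$ in $B$, and
$$0\le D_n\Psi+\alpha\le N_1\delta s^{-1/2}+C\alpha\psi(s)\quad\mbox{in }B.$$
In Case {\bf 2}, the inequality $x_ng'(x_n)\le N_1\sigma$ and (\ref{touch}) give $0\le D_n\Psi\le\alpha$ in $B$. So there the last term in $\cL z$ is at least $-\alpha(b_n)_+$.

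Since $\langle\bb\rangle_B\le C/s$, Lemma 2.2 yields in both cases
$$N_1\Big(\frac\delta{s^{3/2}}+\frac{\alpha m\psi(s)}s\Big)\le C\Big(\frac\delta s+\frac{\alpha m\psi(s)}s+\ep_0N_1\frac\delta{s^{3/2}}\Big).$$
Here $C$ is independent of $N_1$ and $\ep_0$. For large $N_1$ and then small $\ep_0$ this is a contradiction.\hfill$\square$\medskip

{\bf Theorem 2.4}. {\it There are constants $\ep_0$, $\eta$, $N$ such that the following holds for $0<\rho<R$.\medskip

{\bf 1}. In Case {\bf 1},
$$\frac{u(\rho e_n)}\rho\le\frac NR\,\sup_{\cB_R}u_+\cdot\exp\Big(N\int_\rho^R\sigma_-(r)\frac{dr}r\Big).$$

{\bf 2}. In Case {\bf 2}, suppose that $\sigma_+\le\ep_0$ on $]0,R]$. Then the compact set $P_R=\overline\cB_R\cap\{x_n\ge\eta R\}$ lies in $\Omega$, and
$$\frac{u(\rho e_n)}\rho\ge\frac1{NR}\,\min_{P_R}u\cdot\exp\Big(-N\int_\rho^R\sigma_+(r)\frac{dr}r\Big).$$
In particular, the single condition $\int_0\sigma_+(r)\frac{dr}r<\infty$ implies {\rm({\bf ZHO})}.}\medskip

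{\bf Proof}. In this proof $N$ is the constant of Lemma 2.3. We have $N\delta\sqrt{rx_n}\le N^2\delta x_n+\delta r/4$. Therefore the inequality $v_{\alpha_k}\le\delta_kr_k$ in $\cB_{r_k}$, with $\alpha_k\ge0$, passes from $k$ to $k+1$ if
$$\alpha_{k+1}=\alpha_k\pm N^2\delta_k,\qquad\delta_{k+1}=\tfrac12\delta_k+2N\alpha_k\sigma(r_k).$$
The upper sign refers to Case {\bf 1}. The numbers $\kappa_k=\alpha_k\pm2N^2\delta_k$ satisfy
$$\kappa_{k+1}=\kappa_k\pm4N^3\alpha_k\sigma(r_k).$$
For $r_{k+1}\le\rho<r_k$ we get $u(\rho e_n)\le\kappa_k\rho$ in Case {\bf 1}, and $u(\rho e_n)\ge\kappa_k\rho$ in Case {\bf 2}.

In Case {\bf 1} start with $\alpha_0=0$ and $\delta_0=R^{-1}\sup u_+$ (if $\delta_0=0$ there is nothing to prove). Then $\kappa_{k+1}\le\kappa_k(1+4N^3\sigma(r_k))$.

In Case {\bf 2} put $\eta=1/(4N^2)$ and decrease $\ep_0$ so that $\ep_0\le\eta/(9N)$. For $x\in P_R$ there is $t\in\,]\frac34x_n,x_n[$ with $\beta^*_+(R,t)<1$. Thus $x\in B^*(x',t)\subset\Omega$. Start with $\alpha_0=R^{-1}\min_{P_R}u$, which we may assume positive, and $\delta_0=\eta\alpha_0$. If $\delta_k\le\eta\alpha_k$, then $\alpha_{k+1}\ge\frac34\alpha_k$ and
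$$\delta_{k+1}/\alpha_{k+1}\le\tfrac43\big(\tfrac12\eta+2N\ep_0\big)\le\eta.$$
So $\delta_k\le\eta\alpha_k$ for all $k$. Hence $\alpha_k\le2\kappa_k$ and $\kappa_{k+1}\ge\kappa_k(1-8N^3\sigma(r_k))$, where $8N^3\sigma(r_k)\le\frac29$.

It remains to use $\sigma(R)\le1$ and $\sigma(r)\le2\int_r^{2r}\sigma(\tau)\frac{d\tau}\tau$. The latter inequality also shows that the Dini condition forces $\sigma_+(r)\to0$.\hfill$\square$\medskip

{\bf Corollary 2.5}. {\it Let $\Omega=\cB_R$ and $|\bb|\le g_1+C/x_n$ with $g_1\in L_n(\Omega)$. If $(b_n)_+\in L_{n,1}(\Omega)$, then {\rm({\bf ZHO})} holds. If $(b_n)_-\in L_{n,1}(\Omega)$, then the boundary gradient estimate holds at the origin.}\medskip

{\bf Proof}. For large $K$ all points of $H$ near the origin are good. Let $f=(b_n)_\pm$ belong to $L_{n,1}$. Then $\beta_\pm(x)\le C\|f\|_{n,B^*(x)}$ is small near the origin. Also $\beta^*_\pm(r,s)\le Cs^{1-n/p}\|f\|_{p,\cB_{2r}}$. Since $p>n/2$, this gives $\sigma_\pm(r)\le Cr^{1-n/p}\|f\|_{p,\cB_{2r}}$.

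Let $f^*$ be the decreasing rearrangement of $f$. We have $\|f\|_{p,E}\le C\int_0^{|E|}s^{1/p-1}f^*(s)\,ds$. Since $p<n$, Fubini's theorem yields
\begin{equation}\label{lor}
\int_0^{R/2}\sigma_\pm\frac{dr}r\le C\int_0^\infty\tau^{\frac1n-\frac1p}\int_0^\tau s^{\frac1p-1}f^*(s)\,ds\,\frac{d\tau}\tau=C\int_0^\infty s^{\frac1n-1}f^*(s)\,ds<\infty.
\end{equation}
Now apply Theorem 2.4 in a small cylinder.\hfill$\square$\medskip

We now relate Theorem 2.4 to earlier work. Under (\ref{old}) all points of $H$ near the origin are good for large $K$, and $\beta^*_\pm(r,s)\le C\omega(Cr)$ for $s\le r$. So both parts of \cite[Theorem 2.3]{N12} follow; for solutions, the Harnack inequality of \cite{S10} replaces $\min_{P_R}u$ by a value at one point.

Neither the tangential drift $K/x_n$ nor the space $L_{n,1}$ is covered by (\ref{old}). For example, let $\rho_k=4^{-2^{j+1}}$ for $2^j\le k<2^{j+1}$, and let $b_n=\sum_k(k\rho_k)^{-1}\one_{B_{\rho_k}(2^{-k}e_n)}$. The $j$th block has $L_{n,1}$-norm $O(2^{-j(1-1/n)})$. However, $\|b_n\|_{n,B_r^+}\ge c/\ln(1/r)$, even after subtraction of a term $O(1/x_n)$.

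If $\Omega$ and the bounds on $\bb$ are only given in a paraboloid $x_n>|x|\omega(|x|)$, then $\sigma_+(r)$ increases by at most $C\omega(Cr)$. Thus part {\bf 2} also contains the interior Dini condition of \cite{S08}.

Approximation by linear functions on dyadic scales is a known technique, see \cite{W}, \cite{Hu}, \cite{LXZ}. Bounds with the exponential of a Dini integral were obtained in \cite{T} for drift-free equations in ${\cal C}^1$ domains. An exponent $p<n$ was used in \cite{DKM} to treat right-hand sides in $L_{n,1}$. One-sided pointwise conditions on the drift appear in \cite{ABM} for classical solutions.

\section{Elliptic case: exact tests}

In this section $\cL$ is defined in $H$ (a locally given operator can be extended by $-\Delta$), and
$$|\bb|\le K/x_n,\qquad \cL_0:=\cL-b_nD_n.$$
Note that $\cL_0x_n=0$.

We use the Krylov--Safonov estimates \cite[Sec.~9.7--9.9]{GT}, that is, the Harnack inequality and the following property of $\cL$ and $\cL_0$:\smallskip

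({\bf H}) {\it if $B_{4\rho}(x)\subset H$, $z\ge0$ is a supersolution in $B_{2\rho}(x)$, and $z\ge m$ on half of $B_\rho(x)$ in measure, then $z\ge cm$ in $B_\rho(x)$.}\smallskip

\noindent Both are applied along chains of balls without further comment.\medskip

{\bf Lemma 3.1}. {\it Let $|b_n|\le\ep/x_n$ with $0\le\ep\le\ep_1$. Let $y\in\partial H$, and let $u>0$ be a solution of $\cL u=0$ in $B^+_\rho(y)$ which vanishes continuously on $\partial H$. Put $\mu=u(y+\frac\rho2e_n)/\rho$. Then}
$$c\mu\,(x_n/\rho)^{N\ep}\le u(x)/x_n\le C\mu\,(\rho/x_n)^{N\ep}\qquad\mbox{in}\quad B^+_{\rho/2}(y).$$

{\bf Proof}. We apply Theorem 2.4 with the origin at $(x',0)$ and $R=\rho/8$; here $\beta_\pm\le2\ep$. By the Harnack inequality, it only remains to show that $u\le C\mu\rho$ in $B^+_{3\rho/4}(y)$. We argue as in \cite{CFMS}.

Harnack chains give $u(x)\le C\mu\rho(\rho/x_n)^m$ in $B^+_{7\rho/8}(y)$ with $m=m(n,\nu,K)$. Let $x$ maximize $d^mu$ in this half-ball, where $d=\frac78\rho-|x-y|$. For small $\ep_1$, part {\bf 1} of Theorem 2.4 gives
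$$u(x)\le C(x_n/d)^{1/2}\sup_{B^+_{d/2}(x)}u\le C2^m(x_n/d)^{1/2}u(x).$$
Hence $x_n\ge cd$, and so $d^mu(x)\le C\mu\rho^{m+1}$.\hfill$\square$\medskip

Next we define the Green operator of $\cL_0$. Let ${\cal F}$ be the set of measurable functions $f\ge0$ in $H$ with bounded support such that $x_n^{3/2}f$ is bounded.

First let $a_{ij}$ be continuous in $H$. Solve $\cL_0v_j=f$ in $B_j\cap\{x_n>1/j\}$ with zero boundary data \cite[Theorem 9.30]{GT}. If $f\le x_n^{-1-\theta}\one_{\{x_n\le d\}}$ with $0\le\theta\le\frac12$, the maximum principle gives
\begin{equation}\label{one}
v_j\le\nu^{-1}\int_0^d\min\{x_n,t\}\,t^{-1-\theta}dt\le Cd^{1-\theta}.
\end{equation}
So $v_j$ increase to a solution $Gf$ of $\cL_0v=f$ which vanishes on $\partial H$.

For measurable $a_{ij}$, take continuous coefficients which satisfy (\ref{ell}) and converge to $a_{ij}$ a.e. By (\ref{one}) and the interior H\"older estimate, the corresponding potentials of $f$ are precompact with respect to locally uniform convergence in $\overline H$. We define $Gf$ as their limit along a fixed free ultrafilter. The result may depend on these choices (cf.\ \cite{Na}), and everything below holds for each choice.

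The operator $G$ is additive, homogeneous and monotone. We put $\Gamma_\rho(f)=Gf(2\rho e_n)/\rho$.\medskip

{\bf Lemma 3.2}. {\it Let $f,f_1,f_2\in{\cal F}$ and $y\in\partial H$.\smallskip

{\rm(a)} The bound (\ref{one}) holds for $Gf$.\smallskip

{\rm(b)} If $\cL_0z\le f_1-f_2$ in a bounded open set $D\subset H$, then $z-Gf_1+Gf_2$ does not exceed its upper limit at $\partial D$.\smallskip

{\rm(c)} If $f_1=0$ outside $B_\rho(y)$ and $Gf_1\le Gf_2+\kappa$ on $H\cap\partial B_\rho(y)$ with a constant $\kappa\ge0$, then the same inequality holds in $H\setminus B_\rho(y)$.\smallskip

{\rm(d)} The function $Gf$ has property {\rm({\bf H})}. If $x\in H$, $\frac14\le\tau\le1$, and $f$ is at least the number $m/x_n$ in the ball $B_{x_n/(8K)}(x',\tau x_n)$, then $Gf(x)\ge cmx_n$.\smallskip

{\rm(e)} Let ${\rm supp}\,f\subset\overline B_\rho(y)$, $\kappa=Gf(y+2\rho e_n)/\rho$ and $0<\theta<1$. Then
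$$Gf(x)\asymp\kappa x_n\qquad\mbox{if}\quad x\in B^+_{\rho/\theta}(y),\quad{\rm dist}(x,{\rm supp}\,f)\ge\theta\rho,$$
with constants depending also on $\theta$. Moreover, $Gf\le C\kappa\rho$ outside $B_{2\rho}(y)$.}\medskip

{\bf Proof}. Let $a_{ij}$ be continuous. Then (a) is already proved, (b) is the Aleksandrov maximum principle, and (c) follows from this principle applied to the approximations $v_j$ of $Gf_1$. For (d), compare $Gf$ with a paraboloid in the given ball and use ({\bf H}).

In (e), Lemma 3.1 with $\ep=0$ reduces the first claim to points with $x_n\ge\theta\rho/8$ and ${\rm dist}(x,{\rm supp}\,f)\ge\theta\rho/2$. By the Harnack inequality, $Gf$ is comparable to a constant in a ball of radius $\theta\rho/32$ about such a point. The same holds about $y+2\rho e_n$. Property ({\bf H}) compares these two constants in both directions. The second claim follows from the first one and (c).

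The constants do not depend on a modulus of continuity, so (a), (c), (d), (e) pass to the limit. To obtain (b), apply the Aleksandrov estimate for the approximating operators in subdomains $D'\Subset D$. The error terms tend to zero in $L_n(D')$.\hfill$\square$\medskip

The next lemma is the key to both tests. The iterated potential is not controlled by the original one up to the boundary, since a logarithm is lost in (\ref{one}). Nevertheless it is controlled at an interior point.\medskip

{\bf Lemma 3.3}. {\it Let $0\le V\le x_n^{-2}\one_{B_1^+}$. Let a continuous function $W>0$ satisfy, for $x,y\in B_1^+$,
\begin{equation}\label{slow}
W(y)\le C_0W(x)\Big(\frac{|x-y|+x_n}{y_n}\Big)^{1/4}\qquad\mbox{whenever}\quad y_n\le8x_n.
\end{equation}
Then $f=x_nVW$ satisfies $\Gamma_1(VGf)\le C\,\Gamma_1(f)$, where $C$ depends also on $C_0$.}\medskip

{\bf Proof}. By (\ref{slow}) and (a), both $f$ and $VGf$ belong to ${\cal F}$. For $x\in B_1^+$ we split $Gf(x)$ into the contributions of the sources with $y_n\le8x_n$ and with $y_n>8x_n$.\smallskip

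{\it Low sources}. Put $d=x_n$ and $\rho_m=2^{m+4}d$. Divide $\{y_n\le8d\}$ into parts $E_m$, $m\ge0$, by the spheres of radii $\rho_m$ centered at $(x',0)$; here $E_m\subset B_{\rho_m}(x',0)$. On $E_m$ we have $f\le CW(x)\rho_m^{1/4}y_n^{-5/4}$. So (a) gives $G(f\one_{E_m})\le CW(x)\rho_m^{1/4}d^{3/4}$ everywhere.

For $m\ge1$, (e) improves this bound at $x$ by the factor $Cd/\rho_m$. Summing over $m$, we see that the low sources contribute at most $Cx_nW(x)$. After multiplication by $V(x)$ this is $Cf(x)$.\smallskip

{\it High sources}. Write $f=\sum h$, where each piece $h$ vanishes outside a set
$$\{|x'-y'|\le d,\ d/2<x_n\le d\},\qquad d=2^{-j}\le1,\quad y\in\partial H,\quad|y|\le1,$$
and there are finitely many pieces for each $j$. Put $T_h=B_1^+\cap\{x_n<d/8\}$. We have shown that
$$VGf\le Cf+\sum_hV\one_{T_h}Gh.$$
By (a), the potential of the tail of this sum tends to zero. In view of (e), it therefore suffices to prove for each piece that
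\begin{equation}\label{dual}
G(x_n^{-2}\one_{T_h}Gh)(10e_n)\le C\,Gh(10e_n).
\end{equation}

Now let $\rho_m=2^md$. Put $T_2=T_h\cap B_{\rho_2}(y)$, and $T_m=T_h\cap B_{\rho_m}(y)\setminus B_{\rho_{m-1}}(y)$ for $m\ge3$. Only $m$ with $\rho_m\le4$ occur, and ${\rm dist}(T_m,{\rm supp}\,h)\ge\rho_m/16$. Put $\kappa_m=Gh(y+2\rho_me_n)/\rho_m$. By (e),
$$Gh\asymp\kappa_mx_n\qquad\mbox{on}\quad T_m\quad\mbox{and on}\quad H\cap\partial B_{2\rho_m}(y).$$
The function $w_m=G(x_n^{-1}\one_{T_m})$ is at most $Cd$ by (a). Hence by (e) it is at most $Cdx_n/\rho_m$ on this hemisphere. Thus $\kappa_mw_m\le C2^{-m}Gh$ there. By (c) the same holds outside the hemisphere, in particular at $10e_n$. The left-hand side of (\ref{dual}) is at most $C\sum_m\kappa_mw_m(10e_n)$, so (\ref{dual}) follows.\hfill$\square$\medskip

To replace the drift by a zero-order term, we use powers of $w=u/x_n$. For $u>0$, $m>0$ and $\xi=x_nDw/w$, differentiation gives
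$$\cL_0(x_nw^m)=mw^{m-1}\cL u-mw^m\Big(b_n+b_n\xi_n+\frac{m-1}{x_n}\,a_{ij}\xi_i\xi_j\Big).$$
Completing the square, we obtain
\begin{align}
\cL u\ge0\quad&\Longrightarrow\quad\cL_0(x_nw^{1/2})\ge-\tfrac12w^{1/2}\Big(b_n+\frac{x_nb_n^2}{2\nu}\Big);\label{sup}\\
\cL u\le0,\ m>1\quad&\Longrightarrow\quad\cL_0(x_nw^m)\le-mw^m\Big(b_n-\frac{x_nb_n^2}{4\nu(m-1)}\Big).\label{sub}
\end{align}

From now on
$$\Omega=\{x\in B_R:\ x_n>\phi(x')\},\qquad\phi\ge0,\quad\phi(0)=0,\quad|\phi(x')-\phi(y')|\le K|x'-y'|.$$
We combine the drift and the domain in one function: $\gb=|b_n|$ in $\Omega$, and $\gb=1/x_n$ in $B_R^+\setminus\Omega$. Define
$$A_k=B^+_{r_k}\setminus B^+_{r_{k+1}},\qquad v_k=G(\gb\one_{A_k}),\qquad\gamma_k=\frac{v_k(2r_ke_n)}{r_k},\qquad\Sigma(\rho)=\sum_{r_k\ge\rho}\gamma_k.$$
By (a), $\gamma_k\le C$. For $r\le R/2$ put $\widetilde B(r)=B_{r/(8K)}(re_n)$. The concentric ball of four times this radius lies in $\Omega$.\medskip

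{\bf Theorem 3.4}. {\it Let $0<\rho\le R/2$.\medskip

{\bf 1}. If $u>0$ and $\cL u\ge0$ in $\Omega$, then
$$\frac{u(\rho e_n)}\rho\ge\frac cR\,\inf_{\widetilde B(R/2)}u\cdot e^{-C\Sigma(\rho)}.$$

{\bf 2}. Let $b_n\ge0$. If $u\ge0$ is bounded, $\cL u\le0$ in $\Omega$, and $u$ vanishes continuously on the graph of $\phi$, then
$$\frac{u(\rho e_n)}\rho\le\frac CR\,\sup_\Omega u\cdot e^{-c\Sigma(\rho)}.$$

{\bf 3}. Let $b_n\ge0$, and let $a_{ij}$ be continuous in the open half-space. Then {\rm({\bf ZHO})} holds if and only if $\sum_k\gamma_k<\infty$.}\medskip

{\bf Proof}. {\bf 1}. Put $\mu_k=r_k^{-1}\inf_{\widetilde B(r_k)}u$ for $k\ge1$. By ({\bf H}), $\mu_{k+1}\ge c\mu_k$, and $u(\rho e_n)\ge c\mu_k\rho$ for $r_{k+1}\le\rho\le r_k$. We claim that for some $\ep=\ep(n,\nu,K)>0$
\begin{equation}\label{block}
\gamma_k+\dots+\gamma_l\le\ep\quad\Longrightarrow\quad\mu_l\ge c\mu_k.
\end{equation}
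Granting this, cut the indices into consecutive blocks, closing a block as soon as its sum exceeds $\ep$. There are at most $1+\Sigma(\rho)/\ep$ blocks, and each costs a fixed factor. This gives the estimate.

In proving (\ref{block}) we may assume that $l-k$ is large. Put
$$r=r_k/(8K),\qquad D=\Omega\cap\{4r_l<|x|<r\},\qquad\Psi=v_k+\dots+v_l.$$
Let $x\in\overline D\cap H$ and $x_n\le2\phi(x')$. The ball in (d) with $\tau=\frac14$ lies below the graph of $\phi$, and it is contained in $\{|x|/8\le|y|\le2|x|\}$. Hence $\Psi(x)\ge cx_n$.

For a small $\eta>0$ put $h=G(x_n^{-1}\one_E)$, where $E=\{r/8\le|x|\le2r,\ x_n\le2\eta r\}$. By (d), $h\ge cx_n$ on $\{|x|=r,\ x_n\le2\eta r\}$. By (a) and (e), $h\le C\eta x_n$ in $B^+_{r/16}$. Finally, ({\bf H}) along vertical segments gives $u\ge\alpha x_n$ on $\{|x|=r,\ x_n\ge\phi(x')+\eta r\}$, with $\alpha=c(\eta)\mu_k$. The three sets just considered cover the outer hemisphere of $\partial D$.

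Consider $S=x_n-\sqrt{x_nu/\alpha}\le x_n$. By (\ref{sup}) applied to $u/\alpha$, we have $\cL_0S\le C\gb$ wherever $S>0$. Applying (b) in $D\cap\{S>0\}$, we get
$$S\le C_1(\Psi+h)+4r_l\qquad\mbox{in}\quad D,$$
with $C_1$ independent of $\eta$.

We look at this inequality in $\widetilde B(r')$, where $r'=r_{l-6}$. There $4r_l\le x_n/8$, and we fix $\eta$ so that $C_1h\le x_n/8$. By (e), the terms of $\Psi$ with $r_j\ge8r'$ have sum at most $C\ep x_n$ in this ball. The remaining terms have sum at most $C\ep r'$ at the point $8r'e_n$. By ({\bf H}), their sum is at most $C\ep r'$ on half of $\widetilde B(r')$.

So for small $\ep$ we have $S\le x_n/2$, that is $u\ge\alpha x_n/4$, on half of $\widetilde B(r')$. Now ({\bf H}) yields (\ref{block}).\medskip

{\bf 2}. Extend $u$ by zero to $B_R^+$ and put $M(r)=\sup_{B_r^+}u/x_n$. Let $\chi$ be as in Lemma 2.3. Since $b_n\ge0$, for large $N$ the functions
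$$\chi+N\sqrt{x_n}\qquad\mbox{and}\qquad\chi\sqrt{x_n}+N(2x_n-x_n^{3/2})$$
are supersolutions in $\cB_1$. We rescale them to $\cB_{R/2}$ and $\cB_{R/4}$, respectively. The maximum principle gives first $u\le C\sqrt{x_n/R}\,\sup u$ in $\cB_{R/4}$, and then $M(R/8)\le CR^{-1}\sup u$.

Put $m=1+K/(2\nu)$. We claim that for some $\Lambda=2^J$, $J=J(n,\nu,K)$,
\begin{equation}\label{step}
M(r_{k+2})^m\le(1-c\gamma_k)\,M(\Lambda r_k)^m\qquad\mbox{if}\quad\Lambda r_k\le R/8.
\end{equation}
Since $M$ is monotone and the intervals $[k-J,k+2]$ have bounded overlap, the estimate follows by taking logarithms and summing over $k$.

To prove (\ref{step}), normalize $r_k=1$ and $M(\Lambda)=1$. Then $U=x_nw^m$ satisfies $0\le U\le x_n$ in $B_\Lambda^+$. For $0<\ep\le\frac12$ put
$$V=\frac{\ep\,\gb\,\one_{A_k}}{Kx_n},\qquad f=x_nV,\qquad v=Gf,\qquad\Gamma=\Gamma_1(f)=\frac{\ep\gamma_k}K.$$
The set $\{U>0\}$ lies in $\Omega$. By (\ref{sub}), $\cL_0U\le-VU$ on this set. By (e), $v\le C_2\Gamma x_n/\Lambda$ for $|x|=\Lambda$, with $C_2$ independent of $\Lambda\ge2$. Define
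$$Y=x_n-v+G(Vv)+C_2\Gamma x_n/\Lambda.$$
Then $Y\ge x_n-v$ everywhere, and $Y\ge x_n$ on $\partial B_\Lambda^+$.

On the set $\{Y<0\}$ we have $Vv-f\ge0$, so (b) shows that this set is empty in $B^+_\Lambda$. Consequently $\{U>Y\}\subset\{U>0\}$. On $\{U>Y\}$ we have $\cL_0U\le-V(x_n-v)=Vv-f$, and (b) shows that this set is empty too. Thus $U\le Y$ in $B^+_\Lambda$.

Lemma 3.3 with $W\equiv1$ gives $\Gamma_1(Vv)\le C\ep\Gamma$. Hence, by (e),
$$U\le x_n\big(1-c\Gamma+C\ep\Gamma+C_2\Gamma/\Lambda\big)\qquad\mbox{in}\quad B^+_{1/4}.$$
Fixing a small $\ep$ and a large $\Lambda$, we arrive at (\ref{step}).\medskip

{\bf 3}. Sufficiency is part {\bf 1}. For necessity, solve $\cL u_j=0$ in $\Omega\cap\{x_n>1/j\}$ with boundary data $(x_n-\phi(x')-1/j)_+$. Since $\cL x_n\ge0$, the functions $u_j$ increase to a positive solution $u\le x_n$. It vanishes continuously on the graph: this is clear where $\phi=0$, and elsewhere it follows from \cite[Corollary 9.28]{GT}. If the series diverges, part {\bf 2} gives $u(\rho e_n)=o(\rho)$.\hfill$\square$\medskip

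The same series governs the gradient estimate.\medskip

{\bf Theorem 3.5}. {\it Let $\phi\equiv0$ and $|b_n|\le\ep_2/x_n$. Let $u>0$ be a solution of $\cL u=0$ in $B_R^+$ which vanishes continuously on $\partial H$. Put $\mu=u(Re_n/2)/R$, and let $0<\rho\le R/2$. Then
$$\frac{u(\rho e_n)}\rho\le C\mu\,e^{C\Sigma(\rho)},\qquad\mbox{and}\qquad\frac{u(\rho e_n)}\rho\ge c\mu\,e^{c\Sigma(\rho)}\quad\mbox{if}\ \ b_n\le0.$$
Thus, for $b_n\le0$, the quotient is bounded if and only if $\sum_k\gamma_k<\infty$.}\medskip

{\bf Proof}. The constants below do not depend on $\ep_2$, which is taken small.

{\it Upper bound}. Put $W=w^2$, $U=x_nW$ and $F=4|b_n|W$. By (\ref{sub}), $\cL_0U\le F$. By Lemma 3.1 with $N\ep_2\le\frac1{16}$ and the Harnack inequality, $W$ satisfies (\ref{slow}) in $B^+_{R/2}$. For $k\ge2$ put $W_k=W(r_ke_n)$ and $I_k=\Gamma_{r_k}(F\one_{A_k})$. By (\ref{slow}) and (a),
\begin{equation}\label{crude}
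G\big(x_n^{-1}W\one_{B_{4r_k}\cap B_{R/2}}\big)\le CW_kr_k,\qquad I_k\le C\ep_2W_k.
\end{equation}
For $r\le R/4$ let $h_r=G(x_n^{-1}W\one_{\{7r/8<|x|<9r/8\}})$. By (d) with $\tau=1$, we have $U\le Ch_r$ for $|x|=r$.

Let $k\ge3$ and $D=\{x\in H:\ r_k/4<|x|<2r_k\}$. By (b), $U\le C(h_{r_k/4}+h_{2r_k})+G(F\one_D)$ in $D$. By (\ref{crude}) and (e), it follows that
$$U\le CW_kx_n+G(F\one_D)\qquad\mbox{in}\quad A_k.$$
Multiply this by $4|b_n|\one_{A_k}/x_n$ and apply $\Gamma_{2r_k}$. Lemma 3.3, rescaled to $B^+_{2r_k}$ and used with $V=|b_n|\one_D/(\ep_2x_n)$, gives
\begin{equation}\label{Ik}
I_k\le C\gamma_kW_k+C\ep_2(I_{k-1}+I_k+I_{k+1}).
\end{equation}

In the same way, $U\le Ch_{r_2}+G(F\one_{B_{r_2}})$ in $B^+_{r_2}$. Evaluate this at $r_le_n$, $l\ge4$. We use (e) for $h_{r_2}$ and for the sources in $A_k$ with $k\le l-2$, and (\ref{crude}) for the sources in $B_{2r_l}$. The result is
$$W_l\le CW_2+C\sum_{k=2}^{l-2}I_k+C\ep_2W_l.$$
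Now sum (\ref{Ik}) over $3\le k\le l-2$, and estimate $I_2$ and $I_{l-1}$ by (\ref{crude}). For small $\ep_2$ we obtain
$$W_l\le CW_2+C\sum_{k=3}^{l-2}\gamma_kW_k.$$
The discrete Gronwall inequality and the Harnack inequality give the upper bound.\smallskip

{\it Lower bound}. Let $b_n\le0$. Put $U=x_nw^{1/2}$ and $m(r)=\inf_{B_r^+}w^{1/2}$. Since $(b_n)_+=0$, part {\bf 2} of Theorem 2.4 and the Harnack inequality give $m(R/2)\ge c\mu^{1/2}$. By (\ref{sup}), $\cL_0U\ge\frac14|b_n|w^{1/2}$.

Let $\Lambda r_k\le R/2$ and $m=m(\Lambda r_k)$. By (e), $v_k\le C\gamma_kx_n/\Lambda$ for $|x|=\Lambda r_k$. So (b) yields
$$U-mx_n\ge\tfrac14m\,(v_k-C\gamma_kx_n/\Lambda)\qquad\mbox{in}\quad B^+_{\Lambda r_k}.$$
For large $\Lambda$, (e) now gives $m(r_{k+2})\ge(1+c\gamma_k)\,m(\Lambda r_k)$. We conclude as after (\ref{step}).\hfill$\square$\medskip

{\bf Remark 1}. Continuity of $a_{ij}$ is used in Theorem 3.4 only to produce a strong solution. For measurable $a_{ij}$ and $b_n\ge0$, parts {\bf 1} and {\bf 2} still decide the behavior of every positive solution vanishing on the graph. For continuous $a_{ij}$, the construction of part {\bf 3}, with the majorant $\sqrt{Rx_n}$, also produces the solution in Theorem 3.5.

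Since part {\bf 1} needs no sign condition, part {\bf 3} can be read as follows. Given $\cL_0$, $\Omega$ and a majorant of order $O(1/x_n)$ for $|b_n|$, ({\bf ZHO}) holds for all $b_n$ below this majorant exactly when the series for the majorant converges.\medskip

The closest earlier result is Ancona's test \cite{An} for fine regularity of a boundary point with respect to $\Delta-V$, where $0\le V\le C\,{\rm dist}(x,\partial\Omega)^{-2}$. The form of our test follows his. Lemma 3.3 is what makes it available for non-divergence operators with rough coefficients.

For $\cL_0=-\Delta$, the explicit Green function gives $\gamma_k\asymp\int_{A_k}\gb\,x_n|x|^{-n}dx$, and we obtain (\ref{lap}). For $b_n=0$, (\ref{lap}) is known from the theory of minimal thinness and angular derivatives, see \cite{Ga}. For general leading coefficients, necessity of the Dini condition on the boundary was shown in \cite{AN16} for convex domains; see also \cite{S18}, where $|\bb|\in L_q$, $q>n$. Theorem 3.4 requires no convexity.\medskip

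{\bf Remark 2}. The space $L_{n,1}$ in Corollary 2.5 is optimal for every choice of continuous $a_{ij}$. Let $g\ge0$ be nonincreasing and $g(|x|)\notin L_{n,1}(B_R^+)$, that is, $\int_0g(r)\,dr=\infty$. Put $\bb=\min\{g(|x|),|x|^{-1}\}\,e_n$. By (d), $\gamma_k\ge c\min\{r_kg(r_k),1\}$, so the series diverges. Hence ({\bf ZHO}) fails for $\bb$, and the gradient estimate fails for $-\ep_2\bb$. Every rearrangement invariant space not contained in $L_{n,1}$ contains such a drift.

\section{Parabolic case}

Fix $q,\ell<\infty$ with $\frac nq+\frac1\ell=1$. As in \cite{N12}, let $\tn f\tn_Q$ be the larger of the norms of $f$ in $L_\ell(dt;L_q(dx))$ and $L_q(dx;L_\ell(dt))$ over $Q$. Put
$$Q_\rho(x^0;t^0)=B_\rho(x^0)\times\,]t^0-\rho^2,t^0],\qquad\cQ_r=\cB_r\times\,]-r^2,0].$$
For $Q=Q_\rho(x^0;t^0)$ we now write $\langle f\rangle_Q=\rho^{-1-1/\ell}\tn f\tn_Q$.

The operator $\cM$ is given in a relatively open subset ${\cal O}$ of $\{t\le0\}$. Sub- and supersolutions are continuous in ${\cal O}$, and $\partial_tu$, $D(Du)$ have finite norms $\tn\cdot\tn$ on its compact subsets. The following estimate is the case $\bb^{(2)}=0$ of \cite[Lemma 3.1]{N12}.\medskip

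{\bf Proposition 4.1}. {\it Let $v$ be such a function in $\overline\cQ_1$, and let $v\le0$ on the parabolic boundary of $\cQ_1$. Then $v\le N\tn(\cM v)_+\tn_{\cQ_1}$, where $N$ depends only on $n,\nu,\ell$ and a bound for $\tn\bb\tn_{\cQ_1}$.}\medskip

{\bf Lemma 4.2}. {\it Let $Q=Q_\rho(x^0;t^0)$ and $\rho\langle(|\bb|-K/\rho)_+\rangle_Q\le\ep_3$. Let $z$ attain its minimum over $Q$ at $(x^0;t^0)$. If $\cM z\ge\lambda-F$ in $Q$, where $\lambda>0$ is a constant and $F\ge0$, then $\lambda\le N\langle F\rangle_Q$.}\medskip

{\bf Proof}. Let $\rho=2$, $(x^0;t^0)=(0;0)$ and $z(0;0)=0$. Put
$$\kappa=\lambda/(1+2n\nu^{-1}+2K),\qquad v=\kappa\big(\tfrac14-|x|^2+t\big)-z.$$
In the cylinder $\{|x'|<1,\ |x_n|<\frac12,\ -1<t\le0\}$ we have $\cM v\le F+4\kappa(|\bb|-K/2)_+$, and $v\le0$ on its parabolic boundary. Also $\tn\bb\tn_Q\le C$. Proposition 4.1 gives $\kappa/4\le N\langle F\rangle_Q+C\ep_3\kappa$, and we take $\ep_3$ small.\hfill$\square$\medskip

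Put $Q^*=Q_{x_n/2}(x;t)$. We call $(x;t)$, $x\in H$, {\it good} if
$$Q^*\subset{\cal O}\qquad\mbox{and}\qquad x_n\langle(|\bb|-K/x_n)_+\rangle_{Q^*}\le\ep_4,$$
where $x_n$ is the fixed coordinate of the center. We choose $\ep_4$ so small that Lemma 4.2 applies to every cylinder in $Q^*$ of radius between $x_n/10$ and $x_n/2$.

Let $\beta_\pm(x;t)=\min\{1,x_n\langle(b_n)_\pm\rangle_{Q^*}\}$ at good points, and $\beta_\pm=1$ elsewhere. Define $\beta^*_\pm$ and $\sigma_\pm$ by (\ref{sigma}), with the supremum taken over $|x'|\le r$, $-r^2\le t\le0$.\medskip

{\bf Theorem 4.3}. {\it There are constants $\ep_0$, $\eta$, $N$ such that the following holds for $0<\rho<R$.\medskip

{\bf 1}. Let $\beta_-\le\ep_0$ in $\overline\cQ_R\cap\{x_n>0\}$. Let $\cM u\le0$ in ${\cal O}$, let $u$ be continuous in $\overline\cQ_R$, and let $u\le0$ there for $x_n=0$. Then
$$\frac{u(\rho e_n;0)}\rho\le\frac NR\,\sup_{\cQ_R}u_+\cdot\exp\Big(N\int_\rho^R\sigma_-(r)\frac{dr}r\Big).$$

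{\bf 2}. Let $\sigma_+\le\ep_0$ on $]0,R]$, and let $u\ge0$, $\cM u\ge0$ in ${\cal O}$. Then $P_R=\overline\cQ_R\cap\{x_n\ge\eta R\}$ lies in ${\cal O}$, and
$$\frac{u(\rho e_n;0)}\rho\ge\frac1{NR}\,\min_{P_R}u\cdot\exp\Big(-N\int_\rho^R\sigma_+(r)\frac{dr}r\Big).$$
In particular, the condition $\int_0\sigma_+(r)\frac{dr}r<\infty$ implies the Hopf--Oleinik lemma at $(0;0)$.}\medskip

{\bf Proof}. Lemma 2.3 holds with $\cQ_r$ in place of $\cB_r$. Indeed, keep the function $g$. Take a smooth $\chi(x';t)$ with values in $[0,1]$ which vanishes for $|x'|\le\frac12$, $t\ge-\frac14$, and equals $1$ if $|x'|\ge\frac34$ or $t\le-\frac34$.

A positive maximum of $v_\alpha-\Psi$ is then attained at a point $(x^0;t^0)$ with $|x^{0\prime}|\le\frac34$, $t^0\ge-\frac34$ and $0<s=x_n^0\le\frac14$. Replace the ball $B$ by $Q=Q_{s/8}(x^0;t^0)\subset\cQ_1$. For every $\tau\in J$, the closure of $Q$ lies in $Q_{\tau/2}(x^{0\prime},\tau;t^0)$. As before, one of the points $(x^{0\prime},\tau;t^0)$ is good, and $cm\le\beta$ on $J$.

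Thus Lemma 4.2 applies in $Q$, and $\langle\bb\rangle_Q\le C/s$. The only new term in $\cM z$ is $\delta\partial_t\chi=O(\delta)$, so we reach the same contradiction. The iteration in the proof of Theorem 2.4 uses only Lemma 2.3 and the inclusion for $P_R$, and it goes through unchanged.\hfill$\square$\medskip

Under the hypotheses of \cite[Theorem 3.3]{N12}, all points with $x_n>0$ near the origin are good for large $K$, and $\beta_\pm\le C\omega(Cx_n/R)$. So the Hopf--Oleinik lemma and the gradient estimate proved there follow from Theorem 4.3. The recent estimates in parabolic ${\cal C}^1$ domains \cite{AT} concern equations without drift.

In \cite{N12} the Dini condition is uniform with respect to the boundary point, whereas we need it at the origin only. Indeed, if all points of $\overline\cQ_r\cap\{x_n>0\}$ are good, then $\beta^*_\pm(r,s)\le Cs^{-1/\ell}\tn(b_n)_\pm\tn_{\cQ_{2r}}$. Since $\ell>1$, this gives
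\begin{equation}\label{par}
\sigma_\pm(r)\le Cr^{-1/\ell}\tn(b_n)_\pm\tn_{\cQ_{2r}}.
\end{equation}

{\bf Corollary 4.4}. {\it Let ${\cal O}=\cQ_R$, $q=\ell=n+1$, and $|\bb|\le g_1+C/x_n$ with $g_1\in L_{n+2}({\cal O})$. If $(b_n)_+\in L_{n+2,1}({\cal O})$, then the Hopf--Oleinik lemma holds at $(0;0)$. If $(b_n)_-\in L_{n+2,1}({\cal O})$, then the gradient estimate holds there.}\medskip

{\bf Proof}. By H\"older's inequality, $x_n\langle f\rangle_{Q^*}\le C\|f\|_{n+2,Q^*}$. So for large $K$ all points with $x_n>0$ near the origin are good, and the relevant function $\beta_\pm$ is small there. Since $|\cQ_r|\asymp r^{n+2}$, the Dini condition follows from (\ref{par}) by the computation (\ref{lor}), with $n+2$ and $n+1$ in place of $n$ and $p$.\hfill$\square$\medskip

{\bf Remark 3}. The second index in $L_{n+2,1}$ cannot be increased. In the counterexamples of \cite[Remark 8]{N12} the drift is $O\big(1/(\varrho\ln\varrho^{-1})\big)$ with $\varrho=(|x|^2-t)^{1/2}$. Such a drift belongs to $L_{n+2,s}$ for every $s>1$.

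\end{document}
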